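\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\p{\partial}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cI{{\mathcal I}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\hW{\widehat{W}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title[Cut-and-join operators of logarithmic degree]{Cut-and-join operators of logarithmic degree\\ for higher ramification points}
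\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine how the degree of the cut-and-join operators depends on the ramification of the spectral curve. If all ramification points are regular or simple and the largest order is $r$, we show that the partition function of topological recursion equals $\exp(\hbar\hW)\cdot 1$ for an operator of degree at most $4\log_2 r+O(1)$. With two operators the degree drops to $2\log_2 r+O(1)$. We also prove that every cut-and-join description, with any number of operators, has degree at least $(2-o(1))\log_2 r$, and that a cubic description exists only for simple ramification. This settles, in a quantitative form, the higher ramification part of a conjecture of Alexandrov for these curves.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\setcounter{equation}{0}

\subsection{Algebraic topological recursion}

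Let $Z=1+\hbar Z^{(1)}+\hbar^2Z^{(2)}+\dots$ be a generating function with polynomial coefficients. A {\em cut-and-join description} of $Z$ is an equation
\be\label{caj}
\frac{\p}{\p\hbar}Z=\sum_{k\geq1}\hbar^{k-1}\hW_k\cdot Z
\ee
with differential operators $\hW_k$ independent of $\hbar$. It is a linear recursion for the $Z^{(n)}$. If only $\hW=\hW_1$ is present, it says that
\be\label{single}
Z=\exp(\hbar\hW)\cdot1.
\ee
The {\em degree} of an operator counts the variables and the derivatives together.

Alexandrov \cite[Theorem 2]{H3} proved \eqref{single}, with a cubic $\hW$, for the tau-functions of the Calabi--Yau triple Hodge and $\Theta$-Hodge integrals. This extended his formulas for the Kontsevich--Witten and Br\'ezin--Gross--Witten (BGW) tau-functions \cite{A11,A18}. All these functions come from spectral curves with one simple ramification point. He conjectured \cite[Conjecture 2.1]{H3} that simple ramification always leads to a cubic operator, and that higher ramification corresponds to higher operators. He proved the first part in \cite{A22}, where the second part is listed as an open problem.

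For higher ramification, descriptions are known for particular models. Zhou \cite{Zhou} described the $r$-spin tau-function by $r-1$ operators of degrees $3,\dots,r+1$; see also \cite{MMM}, and \cite{AD} for the higher BGW models. We are not aware of earlier lower bounds for the degree.

\subsection{Degree of the cut-and-join operators}

These examples suggest that the degree grows linearly with the order of ramification. We show that the true growth is logarithmic.

Consider any local spectral curve whose ramification points are regular, of arbitrary orders, or simple and irregular. Let $r\geq3$ be the largest order. In Theorem \ref{T1} we prove that its partition function has the form \eqref{single} with
\be\label{b1}
\deg\hW\leq4\lceil\log_2(r-2)\rceil+17,
\ee
and that it satisfies \eqref{caj} with only two operators, for which
\be\label{b2}
\deg\hW_1,\ \deg\hW_2\leq2\lceil\log_2(r-2)\rceil+6.
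\ee
Theorem \ref{T3} is the converse. For every such curve, if \eqref{caj} holds with any number of operators of degree at most $d$, where $d\geq 3$, then
\be\label{b3}
r\leq2+(d-3)\,2^{\lfloor(d-3)/2\rfloor}.
\ee
So the least degree of a cut-and-join description is $(2+o(1))\log_2r$, and the least degree of a single operator has order exactly $\log r$. The case $d=3$ shows that the cubic formulas of \cite{H3,A22} extend to none of these curves.

The linear growth in the known examples has a simple reason. There $\deg\hW_k\leq k+2$, as befits the gluing of a connected surface of Euler characteristic $-k$. Under this restriction we prove that the least degree is exactly $r+1$.

Two questions remain open. For a single operator we locate the coefficient of $\log_2r$ only between $2$ and $4$, although it equals $2$ if the curve also has a simple regular point. We also do not treat irregular points of order greater than two.

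\subsection{Constraints and their consequences}

The passage from linear constraints to a cut-and-join equation, and the use of conjugation, are taken from \cite{A11,Zhou,H3,A22}. It is classical that commutators of the low W-constraints generate the higher ones \cite{FKN}. Our observation is that a commutator can nearly double the spin while, after a truncation in $\hbar$, it adds only $2$ to the degree.

The lower bound says that nothing does substantially better. Its main ingredient is Theorem \ref{T2}: a homogeneous operator of degree $d$ which, after the dilaton shift, annihilates the $r$-spin tau-function is a combination of the W-constraints of spin at most $d$.

\subsection*{Organization of the paper}

Section \ref{S1} fixes the notation and recalls the W-constraints. Section \ref{S2} contains the construction of the operators. In Section \ref{S3} we find the annihilators of the $r$-spin tau-function, and in Section \ref{S4} we deduce the lower bound.

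\section{W-constraints and partition functions}\label{S1}

In this section, we collect the known facts used below. For vertex algebras and free fermions we refer to \cite{Kac,MJD}.

\subsection{Differential operators}

Put $J_k=\p/\p t_k$ and $J_{-k}=kt_k$ for $k>0$, and $J_0=0$. A normally ordered monomial $J_{k_1}\cdots J_{k_n}$ has {\em degree} $n$ and {\em weight} $-\sum k_i$. A homogeneous operator is one of a fixed weight. The {\em excess} of $\hbar^jJ_{k_1}\cdots J_{k_n}$ is $n-j$.

Let $\overline\cD^{\,d}$ be the space of all formal sums of monomials of degree at most $d$. Let $\cD^d$ be the subspace of those that map polynomials to polynomials. Then $\cD=\bigcup\cD^d$ is an algebra and $\overline\cD=\bigcup\overline\cD^{\,d}$ is a right $\cD$-module. Cut-and-join operators are always taken in $\cD$.

In every infinite sum $\sum A_kB_k$ below, the degrees are bounded and each polynomial is killed by almost all $B_k$. Such sums are well defined.

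For $f=\sum f_kz^k\in\CC(\!(z)\!)$ put $J[f]=\sum f_kJ_k$.

\subsection{Local fields and constraints}

Fix $r\geq2$ and put $x=z^r$, $\theta=e^{2\pi i/r}$. A prime denotes $d/dx$. The fields
\[
Y_i(z)=Y(\theta^iz),\qquad Y(z)=\frac1r\sum_kJ_kz^{-k-r},\qquad i\in\ZZ/r\ZZ,
\]
have the operator product expansion $Y_i(z_1)Y_j(z_2)\sim\delta_{ij}(x_1-x_2)^{-2}$ at $z_1=z_2$. They define a twisted module over the Heisenberg vertex algebra $\pi=\CC[Y_i^{(n)}]$.

For $A\in\pi$ the field $A(z)$ is defined by subtracting these singular contractions. We have $A(\theta z)=(\sigma A)(z)$, where $\sigma Y_i=Y_{i+1}$. The space $\pi$ is graded by the polynomial degree and by the {\em dimension}, $\dim Y_i^{(n)}=n+1$.

The operators $L[f]=\frac12\Res_z f\cdot(Y_0^2)(z)\,dx$ satisfy
\be\label{HV}
\begin{gathered}
{}[J[f],J[g]]=\Res g\,df,\qquad [L[f],J[g]]=-J[fg'],\\
[L[f],L[g]]=L[f'g-fg']+\tfrac1{12}\Res f'''g\,dx.
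\end{gathered}
\ee
Up to an additive constant, $rL[xz^k]$ is the usual Virasoro operator $L_k$ of weight $-k$.

Define $W_b\in\pi$ and $X_{a,b}\in\cD^{b+1}$, for $a,b\geq0$, by
\[
\sum_i\exp\left(\int_{-\epsilon/2}^{\epsilon/2}Y_i(x+s)\,ds\right)=r+\sum_{b\geq0}\frac{\epsilon^{b+1}}{b!}W_b,\qquad X_{a,b}=\Res_xx^aW_b\,dx.
\]
Thus $W_b=\frac1{b+1}\sum_iY_i^{b+1}$ plus terms of degrees $b-1,b-3,\dots$. The operator $X_{a,b}$ is the second quantization of the Weyl ordered monomial $x^a\p_x^b$. Hence
\be\label{moyal}
[X_{a_1,b_1},X_{a_2,b_2}]=(a_1b_2-a_2b_1)X_{a_1+a_2-1,b_1+b_2-1}+\sum_{j=3,5,\dots}c_jX_{a_1+a_2-j,b_1+b_2-j},
\ee
where the constants $c_j$ depend on the indices, and terms with a negative index are absent.

Given a series $y(z)$, let $\Phi=\int_0^zy\,dx=\sum_{k>0}\Phi_kz^k$. We write $A^y$ for the result of the substitution $t_k\mapsto t_k+\Phi_k/\hbar$ in an operator $A$. This substitution sends $Y$ to $Y+y/\hbar$ and preserves the excess. For $y=z$ we write $\widetilde A$ instead of $A^y$.

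\begin{theorem*}[\cite{KS,FKN,AvM}, see also \cite{BM}]
There is a unique $\tau_r\in\CC[{\bf t}][\![\hbar]\!]$ with $\tau_r|_{{\bf t}=0}=1$ and $\widetilde X_{a,b}\tau_r=0$ for all $a,b\geq0$. It is a KP tau-function, and its coefficient of $\hbar^n$ has weight $(r+1)n$.
\end{theorem*}

This is the $r$-spin tau-function. Similarly, for $r=2$ and $y=1/z$ the operators $X^y_{a,b}$ with $a\geq1$, $b\leq1$ annihilate the suitably normalized BGW tau-function, whose coefficient of $\hbar^n$ has weight $n$; see \cite[Section 3.2]{H3}.

\subsection{Partition functions}

A {\em regular point} of order $r$ is given by $y=y_1z+O(z^2)$ with $y_1\neq0$. For it we put $s=r+1$ and $\tau=\tau_r$. A {\em simple irregular point} has $r=2$ and $y=y_{-1}z^{-1}+O(1)$ with $y_{-1}\neq0$. For it $s=1$ and $\tau$ is the BGW tau-function. In both cases let
\be\label{Zy}
Z_y=\exp\left(\hbar^{-1}J[\Phi-\Phi_sz^s]\right)\cdot\tau\big|_{\hbar\mapsto\hbar/y_{s-r}}.
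\ee
Each factor $\hbar^{-1}$ lowers the weight by more than $s$, so $Z_y\in1+\hbar\,\CC[{\bf t}][\![\hbar]\!]$.

By a {\em spectral curve} we mean a finite set of such points $\nu$, each with its own variables ${\bf t}^\nu$, together with arbitrary constants $B^{\nu\rho}_{kl}$. These constants encode the regular part of the bilinear differential. The {\em partition function} is
\be\label{Z}
Z=\exp\Bigl(\frac12\sum_{\nu,\rho}\sum_{k,l>0}B_{kl}^{\nu\rho}J^\nu_kJ^\rho_l\Bigr)\cdot\prod_\nu Z_{y_\nu}({\bf t}^\nu).
\ee
By the decomposition theorem of \cite[Section 1.2.2]{BBCCN} this is, up to a rescaling of the variables, the partition function of the Bouchard--Eynard topological recursion \cite{BE}. We take \eqref{Z} as the definition, which also fixes $Z|_{{\bf t}=0}$. Up to a linear change of variables, the tau-functions of \cite{H3} are of this form, with one point and $r=2$.

The exponential in \eqref{Z} does not depend on $\hbar$, and conjugation by it preserves each $\cD^d$. Therefore, {\em in all proofs we may and do assume that $B=0$}.

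At each point, $Z$ is annihilated by the operators
\be\label{H}
H_{a,b}=\hbar^bX^y_{a,b}=J[x^ay^b]+\hbar\left(b\,L[x^ay^{b-1}]+\mathrm{const}\right)+\dots,
\ee
with $a\geq1$, $b\leq1$ in the irregular case. The operator $H_{a,b}$ is a polynomial of degree at most $b$ in $\hbar$. All its terms have odd excess at most $1$, and $H_{0,0}=0$.

Let $K$ be the set of the allowed pairs $\kappa=(a,b)\neq(0,0)$ with $b\leq r-1$, and put $H^0_\kappa=J[x^ay^b]$. The orders of vanishing of the series $x^ay^b$, $\kappa\in K$, run over the positive integers exactly once. So the $H_\kappa^0$ are related to $J_1,J_2,\dots$ by an invertible triangular transformation.

Finally, combine the constraint $X_{1,1}$ with $L_0\tau=s\hbar\p_\hbar\tau$ and conjugate by the translation in \eqref{Zy}. This gives the dilaton equation
\be\label{dil}
\left(\hbar^2\frac{\p}{\p\hbar}+R\right)\cdot Z=0,\qquad R=J[\Phi]+c\hbar,
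\ee
with a constant $c$. For several points, $R$ is the sum of their contributions and $K$ is the disjoint union of their index sets.

\section{Construction of the cut-and-join operators}\label{S2}

In this section, we rewrite the W-constraints in terms of constraints that contain only two or three powers of $\hbar$, keeping track of the excess. If the largest order of a point is $r\geq3$, we put $m=\lceil\log_2(r-2)\rceil$.

\subsection{Truncation}

Let $\cA^e\subset\cD[\hbar^{\pm1}]$ consist of the operators whose terms have excess at most $e$. An annihilator of $Z$ has {\em length} at most $l$ if it is of the form $\hbar^n(T_0+\hbar T_1+\dots+\hbar^lT_l)$ with $T_i\in\cD$. Let $\cT_l^e$ be the set of finite sums of annihilators, each of which has length at most $l$ and lies in $\cA^e$. Expanding a left factor in powers of $\hbar$, we see that
\be\label{ideal}
\cA^f\,\cT^e_l\subset\cT_l^{e+f}.
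\ee
We also have $H_{a,b}\in\cT^1_b$.

\begin{lemma}\label{Ltrunc}
There are constants $\alpha_\kappa$ and linear combinations $\lambda_\kappa\in\cD$ of the $J_k$ such that
\[
P:=\sum_{\kappa\in K}(\alpha_\kappa+\hbar\lambda_\kappa)H_\kappa\equiv R\pmod{\hbar^2}.
\]
If $P\in\cT^e_l$, then \eqref{caj} holds with $\hW_k=0$ for $k>l$ and $\deg\hW_k\leq e+k+1$.
\end{lemma}

\begin{proof}
Choose $\alpha_\kappa$ with $J[\Phi]=\sum\alpha_\kappa H_\kappa^0$, and let $S$ be the coefficient of $\hbar$ in $\sum\alpha_\kappa H_\kappa$. Comparing the coefficients of $\hbar$ in $\sum\alpha_\kappa H_\kappa Z=0$ and in \eqref{dil} gives $(c-S)\cdot1=0$. So $c-S$ is a sum of quadratic monomials, each containing a derivative. Hence it has the form $\sum\lambda_\kappa H^0_\kappa$.

If $P\in\cT^e_l$, write $P=\sum_n\hbar^nT^{(n)}$. Here $T^{(n)}$ is an annihilator, polynomial of degree at most $l$ in $\hbar$, and $\hbar^nT^{(n)}\in\cA^e$. The partial sum over $n\leq1$ still annihilates $Z$ and differs from $P$ by $O(\hbar^2)$. Therefore it equals
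\[
R+\hbar^2\hW_1+\dots+\hbar^{l+1}\hW_l\in\cA^e.
\]
It remains to subtract \eqref{dil}.
\end{proof}

\subsection{Doubling of the spin}

\begin{lemma}\label{Ldouble}
Let $l,e\geq1$. Suppose that $H_{a,2}\in\cT_l^e$ for all $a\geq0$ at all points of order at least $3$. Then $P\in\cT_l^{e+2m+2}$.
\end{lemma}

\begin{proof}
For $b_1,b_2\geq1$ and $b=b_1+b_2-1$, relation \eqref{moyal} gives
\be\label{doub}
\hbar^{-1}[H_{a+1,b_1},H_{0,b_2}]=(a+1)b_2H_{a,b}+\sum_{j\geq1}c_{2j+1}\hbar^{2j}H_{a-2j,b-2j}.
\ee
Note that $\hbar^{-1}H_{a,b}\in\cA^2$. Suppose that all $H_{a,b}$ with $b\leq\beta$ lie in $\cT_l^f$. By \eqref{ideal}, \eqref{doub} and induction on $b$, all $H_{a,b}$ with $b\leq2\beta-1$ then lie in $\cT_l^{f+2}$. Each such step doubles $\beta-1$. Starting from $\beta=2$, after $m$ steps we get $H_\kappa\in\cT_l^{e+2m}$ for all $\kappa\in K$.

It remains to handle infinite sums. Let $A_a\in\cA^0$ be polynomials in $\hbar$ of bounded degree. We claim that $\sum_aA_aH_{a,b}\in\cT_l^{e+2m+2}$. For $b\leq1$ this is clear. For $b\geq2$ use \eqref{doub} with $b_1=1$. Up to sums of the same kind with smaller $b$, and after rescaling the $A_a$, we get
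\[
\Bigl(\sum_a\hbar^{-1}A_aH_{a+1,1}\Bigr)H_{0,b}-\sum_a\left(\hbar^{-1}A_aH_{0,b}\right)H_{a+1,1}\in\cA^2\,\cT_l^{e+2m}+\cT_1^3.
\]
The claim follows by induction on $b$.
\end{proof}

\subsection{Elimination of the cubic constraints}

The constraints $H_{a,2}$ have length $2$. To get a single operator we express them through annihilators of length $1$.

\begin{lemma}\label{Lcubic}
At every point of order at least $3$ we have $H_{a,2}\in\cT_1^{2m+13}$ for all $a\geq0$.
\end{lemma}

\begin{proof}
In this proof $r$ is the order of the given point, and $\cT^e=\cT_1^e$. Let $\xi$ be a central variable. For $A=\sum A_i\xi^i$ with $A_i\in\cD[\hbar^{\pm1}]$ put $\{A\}=\sum A_iH_{i,2}$. Let $\cN^e$ be the set of $A$ such that $\{\xi^nA\}\in\cT^e$ for all $n\geq0$. By \eqref{ideal},
\be\label{Nideal}
\cA^f[\xi]\,\cN^e\subset\cN^{e+f}.
\ee
We must show that $1\in\cN^{2m+13}$.

{\em Step 1.} The annihilator $J[x^ay]H_{i,2}-J[x^iy^2]H_{a,1}$ has no $\hbar^0$ term, so its length is at most $1$. Hence
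\be\label{JN}
J[x^ay]\in\cN^2.
\ee
By \eqref{moyal}, $\hbar^{-1}H_{a,1}H_{i,2}\equiv(2a-i)H_{a+i-1,2}$ modulo $\cT^3$. Since $H_{a,1}=J[x^ay]+\hbar L[x^a]$, we obtain
\[
L[x^a]H_{i,2}\equiv(2a-i)H_{a+i-1,2}\pmod{\cT^3}.
\]
Together with \eqref{HV} this gives, for $F\in\CC(\!(z)\!)[\xi]$ and modulo $\cT^5$,
\be\label{vir}
\begin{aligned}
L[1]\{L[F]\}&\equiv-\{L[(\p_x+\p_\xi)F]\},\\
L[x]\{L[F]\}&\equiv\{L[(3-x\p_x-\xi\p_\xi)F]\}.
\end{aligned}
\ee

{\em Step 2.} Let $p=\sum p_{ik}x^i\xi^k$ be $(x-\xi)^3$ times a symmetric polynomial. By antisymmetry $\{J[py^2]\}$ has no $\hbar^0$ term, so it lies in $\cT^2$.

For $b=2$ the constant in \eqref{H} is $\frac1{12}\Res x^ay''dx=0$. So the coefficient of $\hbar$ in the annihilator $\{J[py^2]+2\hbar L[py]\}$ is
\[
2\sum p_{ik}\left[J[x^iy^2],L[x^ky]\right]=2J\left[y^3(\p_xp)(x,x)+2y^2y'p(x,x)\right]=0.
\]
This annihilator therefore contains only $\hbar^2$ and $\hbar^3$, and it lies in $\cT^2$. We conclude that $\{L[py]\}\in\cT^3$.

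Both vector fields in \eqref{vir} preserve our space of polynomials $p$. Hence $\{L[py']\}$ and $\{L[pxy']\}$ lie in $\cT^5$. As $1$ and $x$ generate $\CC[x,\xi]$ over the symmetric polynomials, $L[x^a(x-\xi)^3y']\in\cN^5$ for all $a\geq0$. Three more applications of the first relation in \eqref{vir} give
\be\label{seed}
L[x^a(x-\xi)^3y^{(4)}]\in\cN^{11},\qquad a\geq0.
\ee

{\em Step 3.} This step is modelled on Dong's lemma on local fields \cite{Kac}. Let $\cR^e$ be the set of $F\in\CC(\!(z)\!)[\xi]$ with $L[x^aF]\in\cN^e+\CC[\xi]$ for all $a\geq0$. By \eqref{HV},
\[
\left[L[x^{a+1}F],L[G]\right]-\left[L[x^aF],L[xG]\right]\in2L[x^aFG]+\CC[\xi].
\]
So \eqref{Nideal} implies $\cR^e\cR^e\subset\cR^{e+2}$. Since $1\leq r-2\leq2^m$, we get from \eqref{seed} that
\[
F:=\left((x-\xi)^3y^{(4)}\right)^{r-2}\in\cR^{2m+11}.
\]

{\em Step 4.} By \eqref{HV}, \eqref{Nideal} and \eqref{JN}, for every polynomial $g(x)$,
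\begin{align*}
J[gFy]&=\left[L[xgF],J[y]\right]-\left[L[gF],J[xy]\right]\in\cN^{2m+12},\\
\Res gFy\,dy&=\left[J[y],J[gFy]\right]\in\cN^{2m+13}.
\end{align*}
The series $y^{(4)}$ has order exactly $1-4r$ in $z$. So the form $\omega=(y^{(4)})^{r-2}y\,dy$ has a pole of order exactly $r(4r-9)+1$. Thus $\Res x^n\omega$ vanishes for $n>4r-9$ and is non-zero for $n=4r-9$.

Since $r\geq3$, we have $3r-6\leq4r-9$. Solving a triangular system, we find $g$ with $\Res gx^n\omega=\delta_{n,3r-6}$ for all $n\geq0$. For this $g$,
\[
\Res gFy\,dy=\Res g\,(x-\xi)^{3r-6}\omega=1.\qedhere
\]
\end{proof}

A simple regular point elsewhere on the curve makes the elimination cheaper.

\begin{lemma}\label{Lairy}
If the curve has a regular point of order $2$, then $H_{a,2}\in\cT_1^5$ at all points of order at least $3$.
\end{lemma}

\begin{proof}
Let $H=H_{a,2}$ belong to a point of order at least $3$. Let $V=J[y]+\hbar L[1]$ be the constraint $H_{0,1}$ of the simple point; below, $J$, $L$ and $y$ refer to that point. As in Step 1 above, $J[y]H\in\cT_1^2$. Since $VH=HV$, also $L[1]H\in\cT_1^3$. Taking commutators of the left factors, we get $J[y']H\in\cT^4_1$ and then $(\Res y'dy)H\in\cT_1^5$. Finally, $\Res y'dy=y_1^2/2\neq0$.
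\end{proof}

\subsection{Cut-and-join description}

\begin{theorem}\label{T1}
Let $Z$ be the partition function \eqref{Z} of a spectral curve whose largest order of ramification is $r$.
\begin{enumerate}
\item[(i)] If $r\geq3$, then $Z=\exp(\hbar\hW)\cdot1$ with $\deg\hW\leq4\lceil\log_2(r-2)\rceil+17$. If the curve also has a regular point of order $2$, one can take $\deg\hW\leq2\lceil\log_2(r-2)\rceil+9$.
\item[(ii)] If $r\geq3$, then $\p_\hbar Z=(\hW_1+\hbar\hW_2)\cdot Z$ with both degrees at most $2\lceil\log_2(r-2)\rceil+6$.
\item[(iii)] If $r\geq2$, then \eqref{caj} holds with $r-1$ operators such that $\deg\hW_k\leq k+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma \ref{Ltrunc}. By Lemmas \ref{Ldouble} and \ref{Lcubic}, $P\in\cT_1^{4m+15}$. With a simple regular point, Lemma \ref{Lairy} gives $P\in\cT_1^{2m+7}$. This proves (i). Since $H_{a,2}\in\cT_2^1$, Lemma \ref{Ldouble} gives $P\in\cT_2^{2m+3}$, which proves (ii). Finally, $P\in\cT^1_{r-1}$ by its definition, which proves (iii).
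\end{proof}

Part (iii) is the standard construction and is included for comparison. It is due to \cite{A22} for $r=2$ and to \cite{Zhou} for $Z=\tau_r$.

\section{Annihilators of the $r$-spin tau-function}\label{S3}

In this section, we show that $\tau=\tau_r$ has no unexpected annihilators of small degree. Let $\cI^d$ be the set of homogeneous operators that are coefficientwise limits of linear combinations of products $AX_{a,b}$, all of the same weight, with $A\in\cD^{d-b-1}$. Left multiplication by a homogeneous element of $\cD^f$ maps $\cI^d$ to $\cI^{d+f}$.

\subsection{Regular fields}

Call $A\in\pi$ {\em regular} if $\widetilde A(z)\tau$ contains only non-negative integer powers of $x$. Commuting with $\widetilde X_{1,1}$ shows that the regular elements form a subspace graded by the dimension.

\begin{lemma}\label{Lreg}
If $\widetilde A(z)\tau=0$, then $A=0$. If $A$ is regular, of a fixed dimension and of degree at most $e$, then the coefficients of the negative powers of $z$ in $A(z)$ belong to $\cI^e$.
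\end{lemma}

\begin{proof}
We first pass to the classical limit. Let $C\in\cD^e$ and $\widetilde C\tau=0$. Then $\hbar^e\widetilde C$ is an annihilator in $\cD[\![\hbar]\!]$ of excess at most $0$. The lowest coefficient in $\hbar$ of such an annihilator kills $1$, so it has the form $\sum A_\kappa H^0_\kappa$. By successive subtraction, $\hbar^e\widetilde C=\sum A_\kappa H_\kappa$ with $A_\kappa\in\cD[\![\hbar]\!]$ of excess at most $-1$.

Take the terms of excess $0$ and treat $\eta=z+\hbar Y$ as a commuting field. We find that the part of degree $e$ of $C$, evaluated at $Y=\eta$, vanishes on each formal deformation $\eta$ of $z$ for which all $\Res x^a\eta^{b+1}dx$ vanish.

Fix a large $n$. For small $\epsilon_{ab}$ let $\eta(z)$ be the root of
\be\label{curve}
\eta^r-x+\sum_{a\leq n,\ b\leq r-1}\epsilon_{ab}x^a\eta^b=0
\ee
that is close to $z$ near the circle $|z|=1$. The power sums of the roots $\eta_i=\eta(\theta^iz)$ are polynomials in $x$. So the Taylor series of $\eta$ in $\epsilon$ is such a deformation.

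Let $A$ have degree $e$, and let $\bar A$ be its part of degree $e$. If $\widetilde A(z)\tau=0$, then $\bar A(\eta_1,\dots,\eta_r)=0$ for all small $\epsilon$. The $n$-jets of the roots at $x=1$ fill an open set, so $\bar A=0$. This proves the first statement.

If $A$ is regular, then $\bar A(\eta_1,\dots,\eta_r)$ extends holomorphically to the disc $|x|\leq1$. For generic small $\epsilon$ the monodromy of \eqref{curve} in this disc is transitive and generated by transpositions, so it is $S_r$. Hence $\bar A$ is symmetric.

It follows that $\bar A=G/\Disc^k$. Here $G$ is a differential polynomial in the power sums $p_1,\dots,p_r$ of the $Y_i$, $\Disc$ is their discriminant, and $k\geq0$ is minimal. The $n$-jets of the power sums at $x=0$ fill a neighbourhood of a point of the irreducible hypersurface $\Disc=0$. If $k>0$, holomorphy at $x=0$ forces $G$ to vanish on an open part of this hypersurface, which contradicts minimality. So $\bar A=G$.

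Replace each $p_{b+1}$ in $G$ by $(b+1)W_b$, and the products by iterated normally ordered products. We get an element $A_1\in\pi$ with the same part of degree $e$ as $A$. For $\sigma$-invariant $C$ and $D$, write $C(z)=\sum C_{(j)}x^{-j-1}$. Then
\[
(:\!CD\!:)_{(i)}=\sum_{j<0}C_{(j)}D_{(i-j-1)}+\sum_{j\geq0}D_{(i-j-1)}C_{(j)}.
\]
For $i\geq0$ each right factor has a non-negative index. By induction on the number of factors, $A_1$ satisfies the conclusion of the lemma, and in particular it is regular. Now apply induction on $e$ to $A-A_1$.
\end{proof}

\subsection{Free fermions}

For a homogeneous operator $C$, the series $\widetilde C\tau$ is determined by its value at $\hbar=1$. We put $\hbar=1$ until the end of this section. A {\em covector} $\mu$ is a linear functional on the completed fermionic Fock space that depends on finitely many coefficients. We write $\langle C\rangle_\mu=\mu(C\tau)$.

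Let $\Lambda$ be the vertex superalgebra of $r$ pairs of fermions of dimension $1/2$, with $\psi_i(x_1)\psi_j^*(x_2)\sim\delta_{ij}/(x_1-x_2)$. It contains $\pi$ via $Y_i=\,:\!\psi_i\psi_i^*\!:$. Let $\psi(z),\psi^*(z)$ be the KP fermions multiplied by $e^{\pm\Phi}(dx/dz)^{-1/2}$. Put $\psi_i=\psi(\theta^iz)$ and $\psi_i^*=\psi^*(\theta^iz)$, cf.\ \cite{FKN}. By the boson--fermion correspondence, the field of $A\in\pi\subset\Lambda$ built from these fermions is $\widetilde A(z)$.

Up to the prefactor, the series $\langle\psi(z)\rangle_\mu$ form the point of the Sato Grassmannian that corresponds to $\tau$. Commutators with $\widetilde X_{1,0}$ and $\widetilde X_{0,1}$ show that this space is stable under $x$ and $d/dx$. So it has a $\CC[x]$-basis
\[
\phi_\alpha=e^\Phi(dx/dz)^{-1/2}z^{\alpha-1}\left(1+O(z^{-1})\right),\qquad\alpha=1,\dots,r.
\]
The matrix $\Psi=(\phi_\alpha(\theta^iz))_{i,\alpha}$ is invertible, and $\Psi^{-1}\Psi'$ is polynomial in $x$.

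The fields $\chi=\Psi^{-1}(\psi_i)$ and $\chi^*=\Psi^T(\psi_i^*)$ are $r$ pairs of free fermions with integer powers of $x$. The series $\chi\tau$ has no negative powers by the definition of the $\phi_\alpha$. The series $\chi^*\tau$ has none by the KP bilinear identity. Thus $\tau$ is a vacuum for $\chi,\chi^*$.

The monomials in their creation modes, applied to $\tau$, are non-zero multiples of the standard basis vectors plus terms of higher energy. Hence every finitely supported function on the set of these monomials defines a covector.

For even $A\in\Lambda$ let $A^\chi(x)$ be the field built from $\chi,\chi^*$. Let $A^\nabla(x)$ be the field built at $u=0$ from the fermions $u\mapsto\Psi(x)^{-1}\Psi(x+u)\chi(x+u)$ and their duals. The Taylor coefficients in $u$ of $\Psi(x)^{-1}\Psi(x+u)$ are polynomial in $x$. By Wick's theorem,
\be\label{nabla}
A^\nabla=A^\chi+\sum_{\dim C<\dim A}g_C(x)\,C^\chi,\qquad g_C\in\CC[x].
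\ee
By construction, with the natural action of $\GL_r$ on $\Lambda$,
\be\label{gauge}
\widetilde A(z)=(\Psi(z)\cdot A)^\nabla(x),\qquad A\in\pi.
\ee

Fix $N\geq1$. Let $U$ be the span of the even quasi-primary elements of $\Lambda$ of dimensions $1,\dots,N$, and let $Q=U\cap\pi$. The space $U$ is $\GL_r$-invariant. In dimensions at most $N$, the element $1$ and the derivatives of a basis of $U$ form a basis of the even part of $\Lambda$. The same holds for $Q$ and $\pi$, compatibly with the degree. Put $\Delta=\prod_{i<j\leq p}(x_i-x_j)$.

\begin{lemma}\label{Lcluster}
For each $p\geq1$ there is an even $M=M(p,N)$ with the following property. Let $G:U^p\to\Delta^M\CC[x_1,\dots,x_p]$ be multilinear and invariant under simultaneous permutations of the arguments and the variables. Then for some covector $\mu$,
\[
\langle A_1^\nabla(x_1)\cdots A_p^\nabla(x_p)\rangle_\mu=G(A_1,\dots,A_p),\qquad A_i\in U,
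\]
and all such correlators with fewer than $p$ fields, including $\langle1\rangle_\mu$, vanish.
\end{lemma}

\begin{proof}
Set $G=0$ if some argument is $1$, and extend $G$ by differentiation and $\CC[x]$-linearity. By \eqref{nabla}, this prescribes the correlators of the fields $C_1^\chi,\dots,C_p^\chi$ for all even monomials $C_i$ of dimension at most $N$. The prescription is symmetric, is compatible with derivatives, vanishes if some $C_i=1$, and is divisible by $\Delta^{M-pN}$.

We realize any such prescription by induction on the total number $n\leq2pN$ of fermions in $C_1,\dots,C_p$. Suppose that $G$ vanishes on tuples with fewer than $n$ fermions.

A covector supported on the states with $n$ fermions is the same as an arbitrary antisymmetric tensor-valued polynomial $\mu(u_1,\dots,u_n)$, namely the correlator of the normally ordered product of $n$ fields $\chi,\chi^*$. A partition of the variables into blocks defines a diagonal. We prescribe the jets of order $pN$ of $\mu$ along the diagonals with at most $p$ blocks.
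\begin{itemize}
\item On the diagonals with fewer than $p$ blocks the jets are zero.
\item On a diagonal with $p$ blocks, let $x_i$ be the first variable of the $i$th block and expand in the differences of the other variables from it. The Taylor coefficients that correspond to tuples $(C_1,\dots,C_p)$ as above are given by $G$, and the others are zero.
\end{itemize}
By compatibility with derivatives, all derivatives of $\mu$ that correspond to such tuples then agree with $G$.

These jets can be realized. Let $I$ be the ideal of a diagonal with $p$ blocks, and let $I_1$ be the product of the ideals of all other diagonals with at most $p$ blocks. The common zeros of $I$ and $I_1$ lie in $\Delta=0$. By the Nullstellensatz, $I^{pN+1}+I_1^{pN+1}$ contains a power of $\Delta$ that is bounded in terms of $p$ and $N$. Any jet divisible by this power is the jet of a polynomial from $I_1^{pN+1}$. Add these polynomials over all diagonals with $p$ blocks and antisymmetrize. Antisymmetrization preserves the values given by $G$, the divisibility of all the jets, and their vanishing on the smaller diagonals.

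By Wick's theorem, the correlators of $\mu$ vanish on tuples with fewer than $n$ fermions and equal $G$ on tuples with $n$ fermions. On the other tuples they are combinations of the above jets, with coefficients having poles of order at most $2N$ at $x_i=x_j$. They vanish if some $C_i=1$. Subtracting them from $G$, we pass from $n$ to $n+1$ and lose at most $2N$ in the exponent of $\Delta$. So a sufficiently large $M$ works.
\end{proof}

Let $\cC$ be the space of the one-point functions $A\mapsto\langle\widetilde A(z)\rangle_\mu\in\CC(\!(z^{-1})\!)$, where $A\in Q$. Let $\cC_0$ be the space of linear maps $f:Q\to\CC[z^{\pm1}]$ such that $f(\sigma A)(z)=f(A)(\theta z)$ for all $A$, and $f(A)\in\CC[x]$ for regular $A$.

\begin{lemma}\label{Lone}
Every element of $\cC_0$ can be approximated by elements of $\cC$ to any order in $z^{-1}$.
\end{lemma}

\begin{proof}
The correlators $\langle A^\nabla(x)\rangle_\mu$ are polynomials. By \eqref{gauge} and Lemma \ref{Lcluster} with $p=1$, the space $\cC$ consists of the maps
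\be\label{onept}
A\mapsto G(\Psi\cdot A),\qquad G\in\mathrm{Hom}(U,\CC[x]).
\ee
So it is stable under multiplication by $x$. Commuting with $\widetilde X_{0,1}$ shows that it is stable under $d/dx$.

For $\lambda\in\frac1r\ZZ$ let $Q_\lambda$ be the set of $A\in Q$ for which $x^\lambda$ does not occur in $\widetilde A(z)\tau$. The coefficients of $x^\lambda$ in the elements of $\cC$ fill $Q_\lambda^\perp\subset Q^*$. Applying polynomials in $x\,d/dx$, we can approximate every element of $\bigoplus_\lambda Q_\lambda^\perp x^\lambda$.

The two stability properties give $Q_\lambda=Q_{\lambda+1}$ for $\lambda\neq-1$, and $Q_0\subset Q_{-1}$. Let $A\in Q_\lambda$, and let $A_\lambda$ be its component on which $\sigma$ acts by $e^{2\pi i\lambda}$. If $\lambda$ is a negative integer, then $A_\lambda$ is regular. Otherwise $\widetilde{A_\lambda}(z)\tau=0$, so $A_\lambda=0$ by Lemma \ref{Lreg}. In both cases $x^\lambda$ does not occur in $f(A)$ for $f\in\cC_0$. Hence $\cC_0\subset\bigoplus_\lambda Q^\perp_\lambda x^\lambda$.
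\end{proof}

\subsection{Annihilators of bounded degree}

\begin{theorem}\label{T2}
If $C\in\cD^d$ is homogeneous and $\widetilde C\tau_r=0$, then $C\in\cI^d$.
\end{theorem}

\begin{proof}
Let $w$ be the weight of $C$. Let $F$ be a linear functional on the operators of weight $w$ in $\cD^d$ that depends on finitely many coefficients and vanishes on $\cI^d$. Since $\cI^d$ is closed, it suffices to show that $F(C)=0$. The functionals $F_\mu(A)=\langle\widetilde A\rangle_\mu$ are of this kind, and they vanish on $C$. We prove that $F$ is one of them.

Extend $F$ by zero to the other weights. Take $A_1,\dots,A_p\in\pi$ of fixed dimensions, with degrees summing to at most $d$. By Wick's theorem, the {\em correlator} $F(A_1(z_1)\cdots A_p(z_p))$ is the expansion in the region $|z_1|>\dots>|z_p|$ of an element of $\CC[z_i^{\pm1},\Delta^{-1}]$. It has the following properties.
\begin{enumerate}
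\item[(a)] It is symmetric in the pairs $(A_i,z_i)$, and homogeneous in $z$ of degree $w-r\sum\dim A_i$.
\item[(b)] Its expansion at $z_1=\theta^kz_2$ is given by the operator product expansion. The coefficient of $(x_1-x_2)^j$ is a correlator of $p-1$ fields, in which $A_1,A_2$ are replaced by an element of dimension $\dim A_1+\dim A_2+j$ and degree at most $\deg A_1+\deg A_2$.
\item[(c)] If $A_i$ is regular, there is no pole at $z_i=0$. Indeed, we may take $i=p$ and apply Lemma \ref{Lreg}.
\end{enumerate}

We claim that for all $p$ and $N$ there is a covector $\mu$ such that all correlators of $F-F_\mu$ with at most $p$ fields of dimension at most $N$ vanish. For $p=d$ and $N=1$ this means that $F=F_\mu$.

For $p=0$ we only need to match $F(1)$, and a multiple of the vacuum covector does this. Let $p\geq1$, and take $M=M(p,N)$ from Lemma \ref{Lcluster}. By induction we may assume that the correlators of $F$ with fewer than $p$ fields of dimension at most $2N+M$ vanish. By (b), for fields of dimension at most $N$ we then have
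\[
F(A_1(z_1)\cdots A_p(z_p))=\Delta^ME(A_1,\dots,A_p)
\]
with a Laurent polynomial $E$.

Regular elements are $\sigma$-invariant by Lemma \ref{Lreg}. So we can choose a basis of $Q$ that consists of eigenvectors of $\sigma$ of fixed dimensions, and is adapted both to the filtration by the degree and to the subspace of regular elements. Define $E$ to be zero on the tuples of basis elements of total degree greater than $d$. By (a) and (c), $E$ is then a symmetric element of $\cC_0^{\otimes p}$.

Write $E$ as a sum of symmetrized products of elements of $\cC_0$. By Lemma \ref{Lone}, approximate each factor by a function \eqref{onept}. Lemma \ref{Lcluster} and \eqref{gauge} now give a covector $\mu$ whose correlators of fewer than $p$ elements of $Q$ vanish, and whose correlators of $p$ elements equal $\Delta^ME$ up to terms of arbitrarily negative total degree in $z$. The functional $F_\mu$ retains only the homogeneous component specified in (a). So $F-F_\mu$ has vanishing correlators of at most $p$ elements of $Q$. Taking derivatives proves the claim.
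\end{proof}

\section{Lower bound for the degree}\label{S4}

In this section, we show that the doubling of Section \ref{S2} is essentially the only way to lower the degree.

\subsection{Relations between the constraints}

Consider one regular point of order $r\geq3$. After rescaling $\hbar$ we may assume that $y_1=1$.

For even $e\geq0$ and $1\leq\beta\leq r-1$, let $\cM(e,\beta)$ be the set of sums $\sum_{\kappa\in K}A_\kappa H_\kappa$, taken modulo $\hbar^2$, such that
\begin{itemize}
\item all terms of $A_\kappa\in\overline\cD[\hbar^{\pm1}]$ have even excess at most $e$;
\item $A_{a,b}\in\CC[\hbar^{\pm1}]$ for $b>\beta$.
\end{itemize}
Only the powers $\hbar^{-e},\dots,\hbar$ in $A_\kappa$ matter, and each coefficient of the sum depends on finitely many coefficients of the $A_\kappa$. A linear system with finitely many unknowns in each equation is solvable if all its finite subsystems are. Hence $\cM(e,\beta)$ is closed under coefficientwise limits.

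Recall the operator $R=J[\Phi]+c\hbar$ from \eqref{dil}.

\begin{lemma}\label{Lstart}
Let $3\leq d\leq r$ and $q=\lfloor(d-3)/2\rfloor$. If $Z_y$ satisfies \eqref{caj} with all $\hW_k\in\cD^d$, then $R\in\cM(2q,d-2)$. If in addition $\deg\hW_k\leq k+2$ for all $k$, then $R\in\cM(0,d-2)$.
\end{lemma}

\begin{proof}
By \eqref{dil}, the operator $C=R+\sum_k\hbar^{k+1}\hW_k$ annihilates $Z_y$. The involution $(\hbar,{\bf t})\mapsto(-\hbar,-{\bf t})$ preserves $\tau_r$ by uniqueness, and hence preserves $Z_y$. So we may replace $C$ by its odd part. All terms of $C$ then have odd excess at most $2q+1$. Under the additional assumption this holds with $q=0$, and the rest of the proof is the same.

Write $C=\sum_{n\geq-d}\sum_w\hbar^nC^y_{n,w}$, where $C_{n,w}$ does not depend on $\hbar$ and has weight $w$. Since the substitution preserves the excess,
\be\label{degC}
\deg C_{n,w}\leq\min(d,\,n+2q+1).
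\ee
The operators $\hbar\p_\hbar+\hbar^{-1}R$ and $rX_{1,1}^y$ annihilate $Z_y$. Commutators with them multiply $\hbar^nC_{n,w}^y$ by $n$ and by $w$, respectively. Thus $\sum g(n,w)\hbar^nC^y_{n,w}Z_y=0$ for every polynomial $g$. Modulo any power of $\hbar$ this sum is finite. Therefore $C^y_{n,w}Z_y=0$ for all $n$ and $w$.

Give $\hbar$ the weight $-r-1$. Then $Z_y$ and $C^y_{n,w}$ differ from $\tau_r$ and $\widetilde C_{n,w}$ by terms of lower weight, so $\widetilde C_{n,w}\tau_r=0$. By Theorem \ref{T2} and \eqref{degC}, $\hbar^nC^y_{n,w}$ is a coefficientwise limit of linear combinations of the operators
\[
\hbar^{n-b}A^yH_{a,b},\qquad\deg A\leq\min(d,\,n+2q+1)-b-1.
\]
Here $b\leq d-1\leq r-1$, the factor $\hbar^{n-b}A^y$ has excess at most $2q$, and $A$ is a constant if $b=d-1$. Take the odd parts, sum over $n$ and $w$, and use that $\cM(2q,d-2)$ is closed.
\end{proof}

\begin{lemma}\label{Lkoszul}
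If $R\in\cM(e,\beta)$ with $e\geq2$ and $2\beta\leq r$, then $R\in\cM(e-2,2\beta-1)$.
\end{lemma}

\begin{proof}
Let $R\equiv\sum A_\kappa H_\kappa$. Let $n\leq1$ be the least exponent such that some $A_\kappa$ has a term $\hbar^nu_\kappa$ of excess exactly $e$. Here $u_\kappa$ is a sum of monomials of degree $n+e$. Since $R$ has no terms of excess $e+1$,
\[
\sum_\kappa u_\kappa H^0_\kappa=0
\]
in the ring of formal series in the commuting variables $J_k$. After a triangular change of variables, the $H_\kappa^0$ are themselves among the variables. In particular, the case $n+e=0$ cannot occur. So $n+e>0$, and only the indices with $b\leq\beta$ are involved.

The Koszul complex of a set of variables is exact in each multidegree. Hence
\[
u_\kappa=\sum_\iota v_{\kappa\iota}H^0_\iota,\qquad v_{\kappa\iota}=-v_{\iota\kappa},
\]
where $v_{\kappa\iota}$ is a sum of monomials of degree $n+e-1$, and both indices have $b\leq\beta$.

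Subtract $\hbar^n\sum_\iota v_{\kappa\iota}H_\iota$ from $A_\kappa$. This removes the term $\hbar^nu_\kappa$ and leaves the lower powers of $\hbar$ unchanged. It subtracts from $\sum A_\kappa H_\kappa$ the operator
\[
\hbar^n\sum_{\kappa,\iota}v_{\kappa\iota}H_\iota H_\kappa=\frac{\hbar^n}2\sum_{\kappa,\iota}v_{\kappa\iota}[H_\iota,H_\kappa].
\]
By \eqref{moyal}, $[H_\iota,H_\kappa]$ is a combination of the operators $\hbar^jH_{a,b}$ with odd $j\geq1$ and $b\leq2\beta-1$. Each $H_{a,b}$ occurs for finitely many pairs $(\iota,\kappa)$. So we can restore the sum by adding terms of even excess at most $e-2$ to the $A_{a,b}$ with $b\leq2\beta-1$.

After this operation, terms of excess $e$ and positive degree still occur only for $b\leq\beta$, and the exponent $n$ has increased. Repeating it, we remove all terms of excess $e$ modulo $\hbar^2$.
\end{proof}

\begin{lemma}\label{Lend}
$R\notin\cM(0,r-2)$.
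\end{lemma}

\begin{proof}
Otherwise $R\equiv\sum(\alpha_\kappa+\hbar\lambda_\kappa)H_\kappa$, where the $\alpha_\kappa$ are constants, the $\lambda_\kappa$ are linear in the $J_k$, and $\lambda_{a,r-1}=0$.

The terms with $\hbar^0$ give $\Phi=\sum\alpha_{a,b}x^ay^b$. Since $\Phi$ vanishes to order exactly $r+1$, we have $\alpha_{a,b}=0$ for $ar+b\leq r$, and $\alpha_{1,1}\neq0$. Hence $\sum b\,\alpha_{a,b}x^ay^{b-1}=\alpha_{1,1}x(1+O(z))$. By \eqref{H}, the terms with $\hbar^1$ show that
\[
\frac{\alpha_{1,1}}rL_0+\sum_{k>0}\gamma_kL_k+\sum_{b\leq r-2}\lambda_{a,b}H^0_{a,b}
\]
is a constant for some $\gamma_k\in\CC$. It kills $1$, so it is zero.

By triangularity, there is a linear form $f=t_{r-1}+\sum_{k<r-1}f_kt_k$ killed by $H^0_{0,1},\dots,H^0_{0,r-2}$. It is also killed by all $H^0_{a,b}$ with $a\geq1$. Apply the above operator to $f$. The coefficient of $t_{r-1}$ in the result is $\alpha_{1,1}(r-1)/r\neq0$, a contradiction.
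\end{proof}

\subsection{The least degree}

\begin{theorem}\label{T3}
Let $Z$ be the partition function \eqref{Z} of a spectral curve with a point of order $r$. Suppose that $Z$ satisfies \eqref{caj} with finitely or infinitely many operators of degree at most $d$, where $d\geq3$. Then
\[
r\leq2+(d-3)\,2^{\lfloor(d-3)/2\rfloor}.
\]
If in addition $\deg\hW_k\leq k+2$ for all $k$, then $d\geq r+1$.
\end{theorem}

\begin{proof}
We may assume that $r\geq3$, so the point is regular. Write $Z=Z_yZ_1$, where $Z_1$ collects the other points. In \eqref{caj}, set the variables of $Z_1$ to zero and divide by $Z_1|_{{\bf t}=0}\in1+\hbar\,\CC[\![\hbar]\!]$. We get an equation \eqref{caj} for $Z_y$. This operation replaces some derivatives by power series in $\hbar$, so it preserves both conditions on the degrees.

Put $q=\lfloor(d-3)/2\rfloor$, or $q=0$ under the additional assumption. In both cases we must show that $r\leq2+(d-3)2^q$. Suppose not. Then $d\leq r$ and $1+(d-3)2^q\leq r-2$. By Lemma \ref{Lstart}, $R\in\cM(2q,d-2)$. Applying Lemma \ref{Lkoszul} $q$ times, we get
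\[
R\in\cM\left(0,1+(d-3)2^q\right)\subset\cM(0,r-2).
\]
This contradicts Lemma \ref{Lend}.
\end{proof}

Theorems \ref{T1} and \ref{T3} together give the following statement, in which the implied constants are absolute.

\begin{corollary}
Consider a spectral curve whose largest order of ramification is $r$.
\begin{enumerate}
\item[(i)] A cubic cut-and-join description exists if and only if $r=2$.
\item[(ii)] The least degree of a description \eqref{caj} lies between $2\log_2r-2\log_2\log_2r-O(1)$ and $2\log_2r+O(1)$.
\item[(iii)] The least degree of a single operator in \eqref{single} lies between $(2-o(1))\log_2r$ and $4\log_2r+O(1)$. It is $(2+o(1))\log_2r$ if the curve also has a simple regular point.
\item[(iv)] Among the descriptions with $\deg\hW_k\leq k+2$, the least degree is exactly $r+1$.
\end{enumerate}
\end{corollary}

\end{document}
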